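\documentclass[prl,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\vep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Kink formation in a trapped ion crystal: the inhomogeneous Kibble-Zurek problem solved at weak noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formation of kinks is studied in the stochastic Ginzburg-Landau equation of a harmonically trapped ion chain driven through the linear-zigzag transition. For overdamped motion and weak noise, the mean number of kinks is obtained in closed form, prefactor included, and the result is proved for the full nonlinear equation. Kinks form only inside a sharply bounded region. One scaling function connects the power law of the inhomogeneous Kibble-Zurek mechanism to the regime of rare kinks. There the probability of a kink decays as a stretched exponential of the quench time, and the doubling of the exponent proposed for this regime does not occur. A saddle-point calculation, not supported by a nonlinear proof, extends the formula to arbitrary damping.
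\end{abstract}

\maketitle

A system driven through a continuous phase transition at a finite rate breaks its symmetry differently in different places, and defects remain where the choices disagree. The Kibble-Zurek mechanism (KZM) estimates their spacing by the correlation length at the time when relaxation stops keeping up with the drive \cite{KZ}. In a trap the critical point is reached along a moving line, and a region that has already ordered can impose its choice on its neighbors. Defects are then expected only where this line outruns a characteristic velocity \cite{KV,DLZ,KT,Zurek09}.

Del Campo, De Chiara, Morigi, Plenio and Retzker applied this inhomogeneous KZM (IKZM) to the linear-zigzag transition of an ion chain \cite{source,DeChiara}. They predicted that the number of kinks scales with the quench time as $\tau_Q^{-1}$ for overdamped and $\tau_Q^{-4/3}$ for underdamped motion. Experiments with typically at most one kink per quench found exponents near $8/3$, which were attributed to a doubling of the IKZM exponent \cite{Pyka,Ulm}. The review \cite{dCKZ} states this doubling for general critical exponents. It also reports deviations in slower simulated quenches, and notes that a similar doubling in Josephson junctions has been reinterpreted as the onset of exponential suppression. The IKZM and its quantum version \cite{GR} rest on a comparison of scales, which fixes neither the prefactor nor the way the power law ends.

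More is known for homogeneous systems. Lythe and Moro obtained the kink density, with its logarithmic dependence on the noise, from the zeros of the linearized field \cite{Lythe}, and finite-size scaling functions have been computed for the linearized equation on a ring \cite{Puebla}. For a sudden homogeneous quench it has been proved that the domains follow the sign of a Gaussian field \cite{HLR,BVV}. Fronts in parameter ramps have been analyzed without noise \cite{Goh}.

In this Letter we solve the trapped problem in the limit of weak noise. We combine the counting of zeros of Ref.~\cite{Lythe} with the ray and Feynman-Kac methods developed for reaction-diffusion fronts \cite{Freidlin}. The new difficulty is that the center of the chain saturates while the outer parts are still choosing their sign, so that the equation cannot be linearized globally.

The system is described by the Ginzburg-Landau (GL) equation of Ref.~\cite{source} for the zigzag amplitude $\psi$. As in the derivation of the IKZM power laws, we consider the central part of a chain of half-length $L$, where
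\begin{equation}\label{GL}
\partial_t^2\psi+\eta\,\partial_t\psi-h^2\partial_x^2\psi+(\beta x^2-rt)\psi+2\mathcal{A}\psi^3=\sqrt{2\eta\Theta}\,\dot W .
\end{equation}
Here $\eta$ is the cooling rate, $h$ the transverse sound velocity, and $r=\delta_0/\tau_Q$ the rate at which the squared transverse frequency is lowered. The curvature is $\beta=3\nu_c^2/L^2$, with $\nu_c$ the critical frequency at the center. The noise $\dot W$ is white in space and time, and $\Theta$ is $k_BT$ divided by the linear mass density. The operator $-h^2\partial_x^2+\beta x^2$ has level spacing $D=2h\sqrt\beta$.

In the overdamped regime $\partial_t^2\psi$ is dropped, and two parameters remain:
\begin{equation}\label{params}
\ell=\frac12\ln\frac{h(\eta r)^{3/4}}{4\mathcal{A}\Theta},\qquad
\Lambda=D\sqrt{\frac{2\ell}{\eta r}} .
\end{equation}
The first is the number of $e$-folds between thermal and saturated amplitudes. The second grows as $(\ell\tau_Q)^{1/2}$. We set $\vep=1/(2\ell)$, $\lambda=\Lambda/2$ and $t_*=(2\ell\eta/r)^{1/2}$, and rescale $t=t_*s$, $x=hy/(\vep\sqrt{rt_*})$, $\psi=(rt_*/2\mathcal{A})^{1/2}u$. This gives
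\begin{equation}\label{spde}
\vep\,\partial_su=\vep^2\partial_y^2u+\mu u-u^3+\vep^{11/8}e^{-1/2\vep}\,\dot W,\qquad \mu=s-\lambda^2y^2 .
\end{equation}
We take $y\in\mathbb{R}$ and start from the linear chain, $u=0$ at $s=-1$.

To state the result we define, for $p\ge\Lambda$,
\begin{equation}\label{front}
w(p)=\frac{2(p^2-\Lambda^2)}{\sinh 2p-2p},\qquad
y(p)=\sqrt{\frac{2w}{\Lambda^3}}\cosh p,\qquad
s(p)=\frac{w+2p}{2\Lambda}.
\end{equation}
The function $w$ rises from zero to its maximum $w_c$ at $p=p_c$. For $\Lambda\le p\le p_c$ the points $(\pm y(p),s(p))$ form the curve on which the field saturates. We call this curve the front, and its end points $(\pm y_c,s_c)$ the edges. For $s\ge s_c$ let $X(s)$ solve $\dot X=2\sqrt{\mu(X,s)}$ with $X(s_c)=y_c$. It describes the later invasion of the outer chain by the zigzag phase.

White noise makes $u$ rough, so kinks must be counted with a finite resolution $b$. At fixed $\Lambda$ a kink has width of order $\vep$ and a domain has length of order $\vep^{1/2}$. We take $b=\vep^{0.52}$, between the two; any exponent strictly between $0.5$ and $0.54$ gives the same result. Let $\cN$ be the number of sign changes of $u(\cdot,s_f)$ along the grid $b\mathbb{Z}$ in the region $|y|\le X(s_f)-\vep^{1/2}$.

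Our main result is the following theorem. \emph{Fix $\Lambda_0>0$, $K>1$ and a final time $s_f\ge2+1/(2\Lambda_0^2)$. As $\ell\to\infty$, uniformly for $\Lambda_0\le\Lambda\le K\ln\ell$, the solution of Eq.~\eqref{spde} satisfies}
\begin{equation}\label{main}
\langle\cN\rangle=[1+o(1)]\sqrt\ell\,F(\Lambda),\qquad
F(\Lambda)=\frac1{\pi\Lambda}\int_\Lambda^{p_c}\sqrt{\frac{\coth p}{w(p)}-1}\;w'(p)\,\dd p .
\end{equation}
\emph{With probability tending to one, no sign change occurs beyond the edges. If moreover $\Lambda\ge\ln\ell$, then}
\begin{equation}\label{rare}
\mathrm{Prob}(\cN\ge1)=[1+o(1)]\,\frac4\pi\sqrt{\frac{\ell}{e\Lambda}}\;e^{-\Lambda}.
\end{equation}
The proof also shows that the integrand in Eq.~\eqref{main}, read as a function of $y(p)$, is the spatial distribution of the kinks.

The IKZM is the limit of small $\Lambda$. With $p=\Lambda\theta$ one has $w\simeq3(\theta^2-1)/(2\Lambda\theta^3)$, which is largest at $\theta=\sqrt3$. Hence
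\[
F\simeq\frac{\sqrt3}{2\pi\Lambda^2}\int_1^{\sqrt3}\frac{(3-\theta^2)^{3/2}}{\theta^4\sqrt{\theta^2-1}}\,\dd\theta=\frac{E}{\pi\Lambda^2},
\qquad E=\int_0^{\pi/2}\!\sqrt{1-\tfrac23\sin^2\phi}\;\dd\phi\approx1.26,
\]
where we substituted $\theta^{-2}=1-\frac23\sin^2\phi$. In the original units,
\begin{equation}\label{over}
\langle\cN\rangle\simeq\frac{E}{24\pi\sqrt\ell}\,\frac{L^2}{\nu_c^2h^2}\,\frac{\eta\delta_0}{\tau_Q}.
\end{equation}
This is the exponent of Ref.~\cite{source}, now with its prefactor and its dependence on temperature. The edges lie where the critical line $rt=\beta x^2$ has slowed to the velocity $(24\ell)^{1/4}h(r/\eta^3)^{1/4}$.

For large $\Lambda$ one has $w\simeq8\Lambda(p-\Lambda)e^{-2p}$ and $w_c\simeq4\Lambda e^{-2\Lambda-1}$, so that
\begin{equation}\label{large}
F\simeq\frac{2\sqrt{w_c}}{\pi\Lambda}\simeq\frac{4e^{-\Lambda}}{\pi\sqrt{e\Lambda}} .
\end{equation}
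At fixed $\ell$ the apparent exponent $-\dd\ln F/\dd\ln\tau_Q$ therefore starts from $1$ and eventually grows as $\Lambda/2$. A doubled IKZM would give rare kinks a probability proportional to $\tau_Q^{-2}\propto\Lambda^{-4}$. Equation \eqref{rare} excludes this for overdamped motion at weak noise.

For arbitrary damping we can count the zeros present at saturation by a saddle-point calculation. It assumes that the linearized equation holds ahead of the front, and it is not part of the theorem. Expand $\psi$ in the Hermite eigenfunctions of $-h^2\partial_x^2+\beta x^2$. The amplitudes are independent, and obey the same Langevin equation up to a shift in time. Past its threshold, and up to algebraic factors, mode $n$ is a Gaussian variable times $e^{\Gamma(m)}$, where
\[
m=rt-Dn,\qquad \Gamma(m)=\frac1r\int_0^m\gamma(m')\,\dd m',\qquad \gamma(m)=\sqrt{\eta^2/4+m}-\eta/2 .
\]
At $x=x_n\cosh p$, with $x_n$ the turning point, the eigenfunction has size $\exp[-n(\sinh2p-2p)/2]$. At fixed $x$ the total exponent has $n$-derivative $p-D\gamma/r$, so the dominant mode has $p=D\gamma/r$. The second derivative is $-H_n$, with $H_n=\coth p/(2n)-D^2\gamma'/r$. Two points whose dominant modes differ by $\dd n$ thus have correlation $\exp(-H_n\dd n^2/4)$, and opposite signs with probability $\sqrt{H_n/2}\,\dd n/\pi$. Saturation occurs when the exponent reaches the number of $e$-folds $\ell$. Adding the two halves of the chain gives
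\begin{equation}\label{general}
\langle\cN\rangle\simeq\frac1\pi\int_0^{n_c}\sqrt{\frac{\coth p}{n}-\frac{2D^2\gamma'(m)}{r}}\;\dd n,\qquad
p=\frac{D\gamma(m)}{r},\qquad n=\frac{2[\Gamma(m)-\ell]}{\sinh2p-2p},
\end{equation}
where $m$ runs from $\Gamma(m)=\ell$ to the point at which $n$ attains its maximum $n_c$.

For $\gamma=m/\eta$ this reproduces Eq.~\eqref{main} by a route independent of the proof below. In the underdamped limit $\gamma=\sqrt m$, and for small $p$ one has $n=r^2\chi^2/D^3$ with $\chi^2=1-\ell/\Gamma$. Then
\begin{equation}\label{under}
\langle\cN\rangle\simeq\frac{1}{6\pi}\Big(\frac{2}{3\ell}\Big)^{1/6}\frac{L^2}{\nu_c^2h^2}\Big(\frac{\delta_0}{\tau_Q}\Big)^{4/3}\int_0^1(1-\chi^2)^{2/3}\,\dd\chi .
\end{equation}
For slow underdamped quenches Eq.~\eqref{general} decays as $\exp[-D(3\ell/2)^{1/3}(\tau_Q/\delta_0)^{2/3}]$.

We now prove the theorem, in seven steps. By symmetry we consider the half $y\ge0$. We write $C$ for quantities bounded by a constant times a fixed power of $1+\Lambda$, so that $C=\vep^{-o(1)}$, and $c$ for their reciprocals. The letter $M$ denotes fixed exponents; in particular $e^{-\Lambda}\ge\vep^M$. All three may change from line to line. \emph{Negligible} means smaller than every power of $\vep$. We use the scales $\delta=\vep^{0.2}$ and $\rho=\vep^{0.55}$.

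Let $z$ solve Eq.~\eqref{spde} with $\mu u-u^3$ replaced by $-(1+\lambda^2y^2)z$. Standard bounds on Gaussian suprema give $|z|\le\vep^{-M}e^{-1/2\vep}$ on $\mathbb{R}\times[-1,s_f]$, outside an event of negligible probability, which we discard. The maximum principle then gives $|v|\le C$ for $v=u-z$, and
\begin{equation}\label{veq}
\cL v=-v^3+g,\qquad \cL=\vep\partial_s-\vep^2\partial_y^2-\mu,\qquad
g=(s+1)z-3v^2z-3vz^2-z^3 .
\end{equation}
Thus $|g|\le\vep^{-M}e^{-1/2\vep}$. The propagator of $\cL$ from $Q=(y',\sigma')$ to $P=(y,s)$ is Mehler's kernel $G=[\lambda/(2\pi\vep\sinh p')]^{1/2}e^{A/\vep}$, where $p'=\Lambda(s-\sigma')$ and
\begin{equation}\label{mehler}
A(P;Q)=f(\sigma';P)-\frac\lambda2\coth p'\,(y'-y\sech p')^2,\qquad
f(\sigma';P)=\frac{s^2-\sigma'^2}2-\frac\lambda2y^2\tanh p' .
\end{equation}
The exponent $A$ is the maximum of the action $\int(\mu-\dot y^2/4)\,\dd s$ over paths from $Q$ to $P$. Primes on $f$ will denote derivatives in $\sigma'$, so $f'=-\sigma'+\lambda^2y^2\sech^2p'$.

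(i) We first describe the paths that carry the dominant fluctuations. The action is stationary with respect to $Q$ for the paths that start at rest on the critical line $\mu=0$. We call them rays, and their starting points seeds. For the ray seeded at time $\sigma\ge0$, put $\theta=s-\sigma$, $p=\Lambda\theta$, $w=2\Lambda\sigma$ and $q=w\sinh^2p/p$. Its position, half-velocity and action are
\begin{equation}\label{rays}
y_\sigma=\frac{\sqrt\sigma}{\lambda}\cosh p,\qquad k=\sqrt\sigma\sinh p,\qquad
S_\sigma=\frac{\theta^2}2-\frac{\sigma(\sinh2p-2p)}{2\Lambda},\qquad
\dot S_\sigma=\mu-k^2=\theta(1-q).
\end{equation}
Since $q/\theta$ increases with $\theta$, the action rises to a single maximum, at $q=1$. This maximum decreases with $\sigma$, and equals $1/2$ for one value $\sigma_c$, which defines the critical ray.

Each ray with $\sigma\le\sigma_c$ first reaches $S_\sigma=1/2$ at a point $P=(y_P,s_P)$, where $\theta=\theta_P$ and $q=q_P\le1$. These points form the front \eqref{front}, along which $\sigma$, $\theta_P$, $y_P$ and $s_P$ increase together. Before the front, $\dot S_\sigma\ge\theta(1-q_P\theta/\theta_P)$, and the inequality is reversed after it. This gives $1\le\theta_P\le\sqrt3$ and
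\begin{equation}\label{deficit}
S_\sigma(s)\le\tfrac12-c(s-s_P)^2
\end{equation}
for $\sigma\le s\le s_P$, and for all $s\ge\sigma_c$ on the critical ray. On the front $k^2=q_P\theta_P/2$, $\mu=\theta_P-k^2\ge1/2$ and $w\le1/\Lambda_0$. In particular $s_c\le\sqrt3+1/(2\Lambda_0^2)$.

For $1\le s\le s_c$ let $a(s)$ be the seed time of the ray that meets the front at time $s$. Put $a=\min(s,0)$ earlier and $a=\sigma_c$ later. Then $0\le\dot a\le1$. We claim that
\begin{equation}\label{gap}
f(\sigma';P')\le f(\sigma;P')+\vep-c(\sigma'-\sigma)^2
\quad\text{for}\quad \min(a(s),\sigma)-c\le\sigma'\le s,
\end{equation}
whenever $\sigma\le\sigma_c$ and $P'=(y,s)$ has $\sigma\le s\le s_P+c$ and $|y-y_\sigma(s)|\le\rho$.

Take first $P'$ on the ray, with $s\le s_P$, and let $\sigma'>\sigma$. We use $\sinh^2p-\sinh^2p'=\sinh(p-p')\sinh(p+p')$ and $\sinh(p-p')\le(p-p')\sinh p/p$ to obtain
\[
-f'(\sigma')=\sigma'-\sigma\frac{\cosh^2p}{\cosh^2p'}
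\ge(\sigma'-\sigma)\Big[1-q\,\frac{1+\tanh p'/\tanh p}{2\cosh p'}\Big]\ge c(\sigma'-\sigma).
\]
For the last inequality, note that $q\le1/2$ if $p\le\Lambda_0/2$. Otherwise either $\tanh p'\le\frac12\tanh p$ or $\cosh p'\ge1+c$.

For $a(s)\le\sigma'<\sigma$ the ray $\sigma'$ has not passed the front either. The same inequality, with $\sigma$ and $\sigma'$ exchanged, gives $f'(\sigma')\ge ce^{-w}(\sigma-\sigma')$. In particular
\[
J\equiv-f''(\sigma)=1-w\tanh p\ge c .
\]
The derivatives of $f$ are bounded by $C$, so the resulting quadratic bound extends a distance $c$ further in $\sigma'$ and in $s$. Moving off the ray by $\rho$ changes $f(\sigma')-f(\sigma)$ by at most $C\rho|\sigma'-\sigma|$. Since $C\rho^2\ll\vep$, Eq.~\eqref{gap} follows.

(ii) Next we show that noise which has already saturated has no further effect on the size of the field ahead of the front:
\begin{equation}\label{apriori}
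|v(y,s)|\le\vep^{-M}e^{[S(y,s)-1/2]/\vep},\qquad S(y,s)=\max_{a(s)-\delta\le\sigma'\le s}f(\sigma';y,s).
\end{equation}
The function $I_{\sigma'}=(\cosh p')^{-1/2}e^{f(\sigma';y,s)/\vep}$ solves $\cL I=0$ and equals $1$ at $s=\sigma'$. Hence $B=\int_{a-\delta}^sI_{\sigma'}\dd\sigma'$ obeys $\cL B=\vep(1-\dot aI_{a-\delta})$.

Let $s\le s_c$. On and outside the front, and everywhere if $s\le1$, we have $f'(\sigma')\ge c(a-\sigma')$ on $[a-\delta,a]$. This holds because $J\ge c$ and $f'$ increases with $|y|$. So $I_{a-\delta}\le B$ there, and $\cL(e^{s+1}B)\ge\vep$. On and inside the front, $B\ge\vep^Me^{1/2\vep}$. Since $\cL|v|\le|g|$ and $|v|\le C$, the maximum principle gives $|v|\le\vep^{-M}e^{-1/2\vep}B$. For $s>s_c$ we have $\dot a=0$, so the comparison continues on the whole line. This proves Eq.~\eqref{apriori}.

(iii) Shortly before saturation the field is Gaussian. Fix a front point $P$ with seed time $\sigma$, and let $P_1$ be a point at time $s_P-\delta$ within $\rho$ of its ray. We claim that
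\begin{equation}\label{linear}
v(P_1)=\varphi(P_1)+\text{negligible}\times e^{[f(\sigma;P_1)-1/2]/\vep},\qquad
\varphi(P_1)=\vep^{3/8}e^{-1/2\vep}\int_{|\sigma'-\sigma|\le\delta}G(P_1;Q)\,\dd W(Q).
\end{equation}

Consider the tube of points $Q=(y',s')$ with $\sigma-\delta\le s'\le s_P-\delta$ and $|y'-y_\sigma(s')|\le\vep^{0.45}$. Equations \eqref{deficit} and \eqref{gap} give $S\le1/2-c\delta^2$ in the tube, so $v$ is negligible there. Let $\sigma'$ be the maximizer that defines $S(Q)$. Applying Eq.~\eqref{gap} at the point of the ray at time $\max(s',\sigma)$ gives $|\sigma'-\sigma|\le C\sqrt\delta$.

For fixed $\sigma'$, the sum $f(\sigma';Q)+A(P_1;Q)$ is a concave parabola in $y'$ with curvature at least $\lambda$. Its maximum is $f(\sigma';P_1)$, and is attained within $C(\rho+|\sigma'-\sigma|)$ of $y_\sigma(s')$. By Eq.~\eqref{gap},
\begin{equation}\label{tube}
S(Q)+A(P_1;Q)\le f(\sigma;P_1)+2\vep-c(\sigma'-\sigma)^2-c\,[y'-y_\sigma(s')]^2 .
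\end{equation}

Multiply $v$ by a smooth spatial cutoff, supported in the tube and equal to one on its inner half. Apply Duhamel's formula from time $\sigma-\delta$, and move the derivative in the commutator term onto $G$. Equations \eqref{apriori} and \eqref{tube} control three of the terms. The initial term is negligible on the scale of Eq.~\eqref{linear} because $\sigma'\le\sigma-\delta$. The commutator terms are negligible because $(y'-y_\sigma)^2\ge\vep^{0.9}/4$ on their support. The cubic term is negligible because of its extra factor $v^2$.

The source $g$ remains. By Eqs.~\eqref{mehler} and \eqref{gap}, $G(P_1;\cdot)$ has Gaussian decay, on a scale at most $C\sqrt\vep$, away from the seed. We may therefore replace $g$ by $(s'+1)z$, remove the cutoff, and restrict $s'$ to $[\sigma-\delta,\sigma+\delta]$. By the equation for $z$, the result is $\varphi(P_1)$ plus boundary terms $\pm\int Gz\,\dd y'$ at the times $\sigma\mp\delta$. These are again negligible, which proves Eq.~\eqref{linear}.

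(iv) We now compute the sign statistics of $\varphi$. Let $Z$ be $\varphi$ divided by its standard deviation, which is at least $\vep^Me^{[f(\sigma;\cdot)-1/2]/\vep}$. Two such variables have opposite signs with probability $1/\pi$ times the angle between their kernels in $L^2$. Shifting the time window by $o(\delta)$ changes a normalized kernel negligibly.

By Eq.~\eqref{mehler}, the part of $\ln G(P;Q)$ that depends on both $P$ and $Q$ is $\vep^{-1}e^{-\Lambda}$ times a function with derivatives bounded by $C$ near the seed, and at most quadratic in $y'$. Moving $P$ by one grid step along the front thus multiplies the kernel by a constant times $e^{T(Q)}$. Across the peak, $T$ varies by at most $\vartheta=Cbe^{-\Lambda}\vep^{-1/2}\ll1$. The angle equals the standard deviation of $T$ under the weight $G^2$, up to $O(\vartheta^2)$.

By Laplace's method this weight is asymptotically Gaussian with covariance $\vep H^{-1}/2$. Here $-H$ is the Hessian of $A$ at the seed $(y_0,\sigma)$, and Eq.~\eqref{mehler} gives
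\[
H(\dd Q,\dd Q)=J\,\dd\sigma^2+\lambda\coth p\,(\dd y_0-\Lambda y_0\tanh p\,\dd\sigma)^2 .
\]
If the seed moves by $\dd Q$, the gradient of $T$ is $H\dd Q/\vep$ to leading order. The angle is therefore $[H(\dd Q,\dd Q)/2\vep]^{1/2}$, with an error at most $\vartheta$ times a positive power of $\vep$. Seeds lie on $\sigma=\lambda^2y_0^2$, so
\[
H(\dd Q,\dd Q)=\lambda J\coth p\,\dd y_0^2=\Big(\frac{\coth p}{w}-1\Big)\frac{\dd w^2}{4\Lambda^2}.
\]
The seed depends smoothly on $y_P$ because $J\ge c$. Summing over the grid on both sides, and using $F\ge ce^{-\Lambda}$, we find that $Z$ has on average $[1+o(1)]\sqrt\ell\,F$ sign changes along the front.

The same expansion compares $Z(P)$ with $Z(P_1)$. Moving back along the ray leaves the seed fixed, so $T$ has no linear term of order $1/\vep$, and the angle is at most $C\delta e^{-\Lambda}$. Also $\partial_yZ$ has standard deviation at most $Ce^{-\Lambda}\vep^{-1/2}$. Gaussian moment bounds then give $|Z(P_1)-Z(P)|\le e^{-\Lambda}\vep^{0.04}$ for all $P_1$ at once, except with negligible probability.

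Call $P$ \emph{good} if this bound holds and $|Z(P)|\ge2e^{-\Lambda}\vep^{0.04}$. Then
\begin{equation}\label{bad}
\mathrm{Prob}(P\text{ is not good})\le Ce^{-\Lambda}\vep^{0.04}.
\end{equation}
The next three steps are deterministic. We take $P$ good and, without loss of generality, $Z(P)>0$.

(v) The sign survives saturation. Put $\Delta=y-y_\sigma(s)$, $\Phi=S_\sigma(s)-\frac12-k(s)\Delta$ and $v=e^{\Phi/\vep}U(\Delta,s)$. By Eq.~\eqref{rays}, Eq.~\eqref{veq} becomes exactly
\[
\vep\,\partial_sU=\vep^2\partial_\Delta^2U-(\lambda^2\Delta^2+v^2)U+ge^{-\Phi/\vep}.
\]
In the box $|\Delta|\le\rho$, $|s-s_P|\le\delta$, Eqs.~\eqref{gap} and \eqref{apriori} give $|U|\le\vep^{-M}$, and the source is below $e^{-1/4\vep}$. At the bottom of the box, Eq.~\eqref{linear} gives $U\ge\vep^M$.

We represent $U$ by the Feynman-Kac formula, with $v^2$ as a given killing term. The auxiliary Brownian motion has variance $2\vep$ per unit time and runs backward. Let $\vep^{0.98}\le R\le\vep^{0.96}$, and start from $-R\le\Delta\le\rho/2$, $|s-s_P|\le R$. The probability of leaving through the sides is at most $C\exp(-c\vep^{-0.1})$.

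With probability at least $e^{-CR/\vep}$, the path has $\Delta\ge2R$ after a time $2R$ and keeps $\Delta\ge R$ from then on. The first part of such a path costs at most a factor $e^{-CR/\vep}$ in killing. On the second part $\Phi\le-cR$. If $k(s_P)\ge1/2$, this is due to the term $k\Delta$. Otherwise $q_P\le1/2$, and it is due to $\dot S_\sigma\ge\theta/2$. So $v^2$ is negligible on the second part. All other paths that reach the bottom contribute positively. Since $CR/\vep\ll c\vep^{-0.1}$, we obtain
\begin{equation}\label{positive}
U\ge e^{-CR/\vep}>0\qquad\text{for } -R\le\Delta\le\rho/2,\quad|s-s_P|\le R .
\end{equation}
On the critical ray $k(s_c)^2\ge1/2$ and $S_{\sigma_c}\le1/2$ at all times. There the same argument proves Eq.~\eqref{positive} for all $s_c\le s\le s_c+\delta$.

(vi) The sign then persists until $s_f$. Consider a strip of half-width $d$ moving with velocity $2\kappa_1(s)$, and let $\zeta_1$ be the coordinate measured from its center. The function $\Pi=\alpha(s)e^{-\kappa_1\zeta_1/\vep}\cos^2(\pi\zeta_1/2d)$ satisfies
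\begin{equation}\label{bump}
\cL\Pi=\Big[\frac{\vep\dot\alpha}{\alpha}+\kappa_1^2-\dot\kappa_1\zeta_1-\mu+\frac{\pi^2\vep^2}{d^2}\Big]\Pi-\frac{\pi^2\vep^2}{2d^2}\,\alpha e^{-\kappa_1\zeta_1/\vep}.
\end{equation}
Take $\kappa_1=0$ and $d=R=\vep^{0.98}$, with the center anywhere within $2R$ of $y_P$. Let $\alpha$ start from $e^{-CR/\vep}$ at $s_P$, and grow according to $\vep\dot\alpha=\alpha/8$ until it equals $1/2$. Since $\mu\ge1/2-o(1)$, $\Pi$ is a subsolution of Eq.~\eqref{veq}; the last term of Eq.~\eqref{bump} absorbs $g$.

By Eq.~\eqref{positive}, $\Pi\le v$ initially, and $v>0$ on the sides of the strip for a time $\vep^{0.96}\gg CR$. Hence, after a time $CR$, we have $v\ge1/2$ on $|y-y_P|\le2R$ for a further time $R$. Now
\[
(\vep\partial_s-\vep^2\partial_y^2)(\sqrt\mu-v)=-v(\sqrt\mu+v)(\sqrt\mu-v)+O(C\vep),
\]
and the damping coefficient is at least $1/4$ where $v\ge1/2$. At the end $s_2$ of this interval, therefore, $v\ge\sqrt\mu-C\vep$ on $|y-y_P|\le R$. The same identity for $-v$ gives $v\ge-\sqrt\mu-C\vep$ there at all later times.

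From $s_2$ on we use a subsolution of the type introduced by Fife and McLeod \cite{FM}. With $\epsilon_1=\vep^{0.99}$, let
\[
\underline v=\sqrt\mu\,(\tanh\xi-\epsilon_1),\qquad
\xi=\frac{\sqrt{\mu/2}}{\vep}\Big[\frac R2-|y-y_P|-3\sqrt{2s_f}\,\epsilon_1(s-s_2)\Big].
\]
We smooth $|y-y_P|$ near $y_P$, where $\sech\xi$ is negligible. Direct substitution gives
\[
\cL\underline v+\underline v^3=\mu^{3/2}\epsilon_1\Big[3\big(1-\sqrt{s_f/\mu}\big)\sech^2\xi-2\Big]+O(C\vep)<-|g| .
\]
Also $\underline v\le v$ at $s_2$ and on $|y-y_P|=R$. Since $\epsilon_1\ll R$, the positive plateau of $\underline v$ lasts until $s_f$. Thus $u(y_P,s_f)$ has the sign of $Z(P)$. Moreover $v(y_P,s)\ge\exp(-C\vep^{-0.02})$ for all $s_P\le s\le s_f$.

(vii) No kink forms beyond a good edge. Let $P=(y_c,s_c)$ and $\kappa=\sqrt{\mu(X,s)}$, so that $\dot X=2\kappa$ and $2\kappa\dot\kappa=1-\Lambda^2X\kappa$. At $s_c$ we have $\kappa=k$ and $\Lambda^2X\kappa=p_c\coth p_c>1$. This product increases whenever it equals $1$, so it never falls below $1$. Hence $\dot\kappa\le0$ and $\kappa\ge c$.

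The critical ray is tangent to $X$ at $s_c$ and accelerates, so $y_{\sigma_c}-X\ge c(s-s_c)^2$. Along any path with $\zeta=y-X\ge0$, the accumulated action $\cE$ obeys
\begin{equation}\label{lyap}
\frac{\dd}{\dd s}(\cE+\kappa\zeta)=-\frac{\dot\zeta^2}4-\big[\lambda^2(y+X)-\dot\kappa\big]\zeta\le-c\zeta .
\end{equation}

Put $d=\vep^{2/3}$, $\omega=\vep^{0.65}$ and $X_1=X+d-2\omega(s-s_c)$. Let $\Omega$ be the region $y_c\le y\le X_1(s)$, $s\ge s_c$. By Eq.~\eqref{positive}, $v>0$ on $\Omega$ at time $s_c$. We first show that, as long as $v\ge0$ on $\Omega$,
\begin{equation}\label{negative}
v\ge-n_0\quad\text{on }|y-X_1|\le d,\qquad n_0=\exp(-c\delta^3/\vep).
\end{equation}

Up to the time $s_1=s_c+\delta$, steps (v) and (vi) give $v>0$ on $y=y_c$ and on $0\le y-y_{\sigma_c}\le\rho/2$. Between these two sets the maximum principle gives $v\ge-e^{-1/4\vep}$. This proves Eq.~\eqref{negative} for $s\le s_1$.

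For $s>s_1$, let $v_-$ be the negative part of $v$ in $y\ge X_1$, extended by zero. It satisfies $\cL v_-\le|g|$, with the source restricted to $y\ge X_1$. We iterate Duhamel's formula in time steps of about $\vep^{1/3}$, using the support condition after each step. Each step costs a factor $\vep^{-M}$, so
\[
\vep\ln v_-\le\cE_{\max}+C\vep^{2/3}\ln(1/\vep).
\]
Here $\cE_{\max}$ is the largest value of the initial exponent plus the action, over piecewise extremal paths with $y\ge X_1$ at the break points. Paths started by the source have initial exponent $-1/2$.

Extremals obey $\ddot y=\Lambda^2y$, so these paths stay above $X-C\omega$ between the break points. Shifting a path by $C\omega$ enforces $y\ge X$. It changes the action by at most $C\omega$ for every path with $\cE\ge-1$. Two classes of paths then have to be bounded.

Paths of the first class start at time $s_1$ behind the critical ray. They have $\cE\le-1/4$ and $\zeta\le C\delta^2$ initially. By Eq.~\eqref{lyap} they keep $\cE\le-1/5$.

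Ahead of the critical ray at time $s_1$ we use Eq.~\eqref{apriori}. The maximum there is attained at some $\sigma'\ge\sigma_c$, because $f'\ge0$ on $[\sigma_c-\delta,\sigma_c]$. All remaining paths may thus be taken to start with $\cE=-1/2$ at a time not earlier than $\sigma_c$. They obey $y\ge X$ after $s_1$, and $y(s_1)\ge y_{\sigma_c}(s_1)$ if they start before $s_1$. This is the second class.

A maximizing path of the second class either starts on $X$, in which case Eq.~\eqref{lyap} gives $\cE\le-1/2$, or is a ray with $\sigma\ge\sigma_c$ until it first touches a constraint. For $s\ge s_1$ every such ray has $S_\sigma\le1/2-c\delta^2$. Indeed, at equal $\theta$,
\[
S_\sigma=S_{\sigma_c}-(\sigma-\sigma_c)\frac{\sinh2p-2p}{2\Lambda}.
\]
If $\sigma-\sigma_c\le\delta/2$, Eq.~\eqref{deficit} gives the bound. Otherwise the last term exceeds $c\delta$ for $\theta\ge1/2$, while $S_\sigma\le1/8$ for $\theta\le1/2$.

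If the path never touches a constraint, or first touches $X$, Eq.~\eqref{lyap} now gives $\cE\le-c\delta^2$ at its end. The only other possible first contact is the point $(y_{\sigma_c}(s_1),s_1)$. There Eq.~\eqref{gap} shows that $\cE$ exceeds its value on the critical ray by at most $\vep$. Along that ray $\cE+\kappa\zeta$ vanishes at $s_c$, and by Eq.~\eqref{lyap} it has fallen below $-c\delta^3$ at $s_1$. It cannot rise afterwards. Hence $\cE_{\max}\le-c\delta^3+C\omega$. Since $\delta^3=\vep^{0.6}$ dominates both error terms, Eq.~\eqref{negative} follows.

In the strip $|y-X_1|\le d$, the function $V=v+n_0$ is nonnegative and obeys $\cL V+V^3\ge-Cn_0$. We compare it with $\Pi$ for $\kappa_1=\kappa-\omega$ and constant $\alpha=\exp(-\vep^{-0.37})$. The bracket in Eq.~\eqref{bump} is at most $-2\kappa\omega+\omega^2+Cd<0$. The last term of Eq.~\eqref{bump} dominates both $Cn_0$ and $\Pi^3$. Initially $\Pi\le v$, by Eq.~\eqref{positive}. Therefore $v\ge\alpha-n_0\ge\alpha/2$ on $X_1$.

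The same lower bound holds on $y=y_c$ by step (vi), and on the initial segment of $\Omega$. The constant $\alpha/2$ is a subsolution of Eq.~\eqref{veq} in $\Omega$, where $\mu\ge c$. So $v\ge0$ on $\Omega$ up to a given time implies $v\ge\alpha/2$ up to that time. By continuity this bound holds until $s_f$. Since $\alpha\gg|z|$, we conclude that $u(y,s_f)>0$ for $y_c\le y\le X(s_f)-\vep^{1/2}$.

We can now count the kinks. If both edges are good, $\cN$ differs from the number of sign changes of $Z$, along the grid completed by the edges, by at most twice the number of grid points that are not good. In every case $\cN\le C/b$. By Eq.~\eqref{bad}, the mean difference is at most $Ce^{-\Lambda}\vep^{0.04}/b=o(\sqrt\ell\,F)$. Together with step (iv), this proves Eq.~\eqref{main}.

For $\Lambda\ge\ln\ell$ we have $Ce^{-\Lambda}\vep^{-1/2}\ll1$, so the expansion of step (iv) applies directly to the two edges. Their kernels differ by $T=2\lambda y_cy'/(\vep\sinh p')$, whose standard deviation is $[1+o(1)]\,2\sqrt{w_c\ell}/\Lambda$. Good edges of opposite sign force $\cN\ge1$. By Eqs.~\eqref{large} and \eqref{bad}, this gives the lower bound in Eq.~\eqref{rare}. The upper bound is $\mathrm{Prob}(\cN\ge1)\le\langle\cN\rangle$. The proof is complete.

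Four restrictions should be kept in mind when these results are compared with experiments.
a) The large parameter $\ell$ is a logarithm, so corrections may be sizable at laboratory temperatures.
b) Pairs of kinks closer than the resolution $b$ are not counted, and quenches so slow that $\Lambda\gg\ln\ell$ are not covered.
c) The continuum model omits the axial motion and the Peierls-Nabarro potential discussed in Ref.~\cite{source}. It requires the ordered region to be short compared with $L$, and the theorem does not address losses at times much longer than $t_*$.
d) Equations \eqref{general} and \eqref{under} count kinks at their birth and are not proved for the nonlinear equation with inertia. They suggest that the exponent $8/3$ seen in short underdamped chains is a local slope of a crossover, but they do not establish it.

In conclusion, the number of kinks produced by an inhomogeneous quench has been determined for the overdamped GL equation of a trapped ion chain, with a relative error that vanishes at weak noise. The IKZM power law is one limit of this result, which supplies its prefactor and the position of the boundary beyond which no kinks form. In the opposite limit the kink probability is exponentially small in $\sqrt{\ell\tau_Q}$, and no doubled exponent appears.

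\end{document}
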